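\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{hypotheses}{Hypotheses}
\newtheorem*{question}{Question}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\prdim}{projdim}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Oc}{\mathcal{O}}

\begin{document}

\title[Zero divisors in noetherian Hopf algebras]
{Zero divisors in torsion-free noetherian Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The group algebra of a torsion-free polycyclic-by-finite group is a
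domain. We show that this theorem and Moody's induction theorem both
fail for noetherian Hopf algebras. For each $d\geq 2$ we give a prime
regular pointed Hopf algebra of Gelfand-Kirillov dimension $d$ which is
torsion-free and has non-trivial idempotents, although its proper Hopf
subalgebras, and its coideal subalgebras of GK-dimension less than
$d-1$, are all domains. We also give prime regular cosemisimple Hopf
algebras which have zero divisors but no finite dimensional coideal
subalgebra other than the base field. All the examples are finite
modules over their centers.
\end{abstract}

\subjclass[2020]{Primary 16T05, 16P40, 16U10; Secondary 16E10, 16E20, 16P90}

\keywords{Hopf algebra, zero divisor, coideal subalgebra, Goldie rank,
Gelfand-Kirillov dimension}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{}\label{s0.1}
Let $k$ be an algebraically closed field. The general problem of
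recognising the Hopf $k$-algebras which are domains is discussed in
Andruskiewitsch's survey, in connection with \cite[Question 14]{An}.
For several classical families of noetherian Hopf algebras the answer
is known, and it always has the same form.

If $\Gamma$ is a polycyclic-by-finite group, then $k\Gamma$ is a domain
precisely when $\Gamma$ is torsion-free. This case of Kaplansky's zero
divisor conjecture is due to Brown, Farkas and Snider, and Cliff
\cite{Br1,FS,Cl}. It is also a consequence of Moody's theorem
\cite{Mdy} that $G_0(k\Gamma)$ is generated by modules induced from
finite subgroups. In characteristic 0, the coordinate ring of an affine
algebraic group is a domain precisely when the group has no non-trivial
finite homogeneous space. Again in characteristic 0, the enveloping
algebra of a finite dimensional Lie superalgebra is a domain precisely
when no non-zero odd element of the superalgebra has square zero
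\cite{Bo,AL}. The same criterion therefore applies to its bosonisation
over the infinite cyclic group; see \cite[\S 3.2]{Br2} for these Hopf
algebras. In all three cases, zero divisors occur only if there is a
finite dimensional coideal subalgebra other than $k$.

\subsection{The zero divisor problem}\label{s0.2}
There are two natural ways to say that a Hopf algebra $H$ is
torsion-free.
\begin{enumerate}
\item[(T1)] The only finite dimensional left coideal subalgebra of $H$
is $k$.
\item[(T2)] Every finite dimensional $H$-simple left $H$-comodule
algebra is the full endomorphism algebra of a comodule.
\end{enumerate}
Condition (T2), made precise in (\ref{s1.2}), depends only on the
tensor category of comodules. It is an algebraic form of Meyer's
definition of a torsion-free discrete quantum group \cite{Me}. For a
group algebra, each condition says that the group is torsion-free. By
the \emph{zero divisor problem for noetherian Hopf algebras} we mean
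the following question, which the results in (\ref{s0.1}) answer in
special cases:
\begin{quote}
\textit{Is a torsion-free noetherian Hopf algebra a domain?}
\end{quote}
One may add the hypotheses that $H$ is prime and \emph{regular}, that
is, of finite global dimension. Both hold for the group algebra of a
torsion-free polycyclic-by-finite group.

We do not know a printed statement of the question in exactly this
form. We answer it in the negative. We do not characterise the Hopf
algebras which are domains, but we show that no characterisation of the
classical kind is possible.

\subsection{Main theorem}\label{s0.3}
The answer remains negative when finite dimensional coideal subalgebras
are replaced by those whose GK-dimension is below any given bound.

\begin{theorem}
Let $d$ and $m$ be integers greater than $1$, with $m\neq 0$ in $k$,
and suppose that $d=2$ or $m=2$. There is an affine noetherian pointed
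Hopf algebra $H$, finite over its center, with the following
properties.
\begin{enumerate}[(a)]
\item $H$ is prime, and $\gldim H=\GKdim H=d$.
\item $H$ satisfies {\rm (T1)} and {\rm (T2)}.
\item Every left or right coideal subalgebra of GK-dimension less than
$d-1$ is a domain, as is every proper Hopf subalgebra.
\item $H$ contains $m$ non-zero orthogonal idempotents, and has Goldie
rank $m$.
\end{enumerate}
\end{theorem}

The analogue of Moody's theorem fails for these algebras, even if one
induces from all the subalgebras in (c) (Corollary \ref{s3.4}). In
characteristic 0, GK-dimension two is the least possible for a pointed
counterexample (Proposition \ref{s3.5}).

The smallest example is generated by $g^{\pm1},y_1,y_2$, with relations
$$gy_1=-y_1g,\qquad gy_2=\zeta y_2g,\qquad y_1y_2=-y_2y_1,\qquad
y_1^2+y_2^6+g^6=1,$$
where $\zeta$ is a primitive 6th root of 1. Here $g$ is group-like,
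$\Delta(y_1)=y_1\otimes1+g^3\otimes y_1$, and
$\Delta(y_2)=y_2\otimes1+g\otimes y_2$. The element $y_1+y_2^3+g^3$ has
square 1. However, its coproduct involves $y_2$, which is not algebraic
over $k$, so it lies in no finite dimensional coideal subalgebra.

\subsection{Cosemisimple algebras}\label{s0.4}
Condition (T1) is also insufficient at the opposite extreme from
pointed Hopf algebras.

\begin{theorem}
Let $k$ have characteristic $0$ and let $m\geq2$. There is an affine
noetherian cosemisimple Hopf algebra, finite over its center, which is
prime and regular, satisfies {\rm (T1)}, and has Goldie rank $m^2$.
\end{theorem}

These algebras do not satisfy (T2); see (\ref{s5.1}).

\subsection{Earlier work}\label{s0.5}
When $d=2$, the algebras used for Theorem \ref{s0.3} belong to a family
constructed by Wang, Zhang and Zhuang \cite[\S 2]{WZZ}, who also
determined which members of that family are domains. What is new for
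$d=2$ is that such an algebra can be torsion-free without being a
domain, together with the idempotents and the value of the Goldie rank.
The algebras with $d>2$ are hypersurface analogues of theirs. The
coideal subalgebra of (\ref{s2.3}) is a noncommutative relative of the
plane curves realised as quantum homogeneous spaces in \cite{BT}.

The algebras of Theorem \ref{s0.4} are cocycle twists, in the sense of
\cite{AST,Do}, of the coordinate rings of the groups $PGL_{mr}$ with
$r\geq2$. For $m=2$ and $r=1$ the same construction gives the quantum
permutation algebra on four points \cite{BB}. That algebra has zero
divisors, but it has a coideal subalgebra isomorphic to $k^4$.

\subsection{Layout}\label{s0.6}
We show in \S 1 that (T1) and (T2) are equivalent for pointed Hopf
algebras. The pointed examples are defined in \S 2, where parts (a) and
(d) of the main theorem are proved. Parts (b) and (c) are proved in
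\S 3. The essential point is that a graded coideal which involves the
generator $y_i$ must contain an element of degree one in $y_i$. Theorem
\ref{s0.4} is proved in \S 4, and \S 5 lists some questions.

\section{General preparations}

\subsection{Notation}\label{s1.1}
The field $k$ is always algebraically closed. Our reference for Hopf
algebras is \cite{Mo}. We write $\Delta$, $\epsilon$ and $S$ for the
structure maps of a Hopf algebra $H$, and $G(H)$ for its group of
group-like elements. A left coaction is written
$\delta(v)=\sum v_{-1}\otimes v_0$. A \emph{left coideal subalgebra} is
a subalgebra $C$ with $\Delta(C)\subseteq H\otimes C$. All our Hopf
algebras are pointed or cosemisimple, so $S$ is bijective. It therefore
exchanges left and right coideal subalgebras, and we need only treat
the left ones.

The \emph{Goldie rank} of a prime noetherian ring is the length of its
simple artinian quotient ring. We often use the $q$-binomial theorem in
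the following form: if $vu=\xi uv$, where $\xi$ is a primitive $n$th
root of 1, then
\begin{equation}\label{binom}
(u+v)^n=u^n+v^n.
\end{equation}

\subsection{Two kinds of torsion}\label{s1.2}
A non-zero left $H$-comodule algebra $B$ is \emph{$H$-simple} if $0$
and $B$ are the only ideals which are subcomodules. In (T2), to say
that $B$ is the full endomorphism algebra of a comodule means the
following: there is a finite dimensional left comodule $V$ which is a
right $B$-module, such that $V\otimes B\to V$ is colinear and
$B\to\End_k(V)^{\rm op}$ is bijective.

\begin{proposition}
For a pointed Hopf algebra $H$, conditions {\rm (T1)} and {\rm (T2)}
are equivalent.
\end{proposition}

\begin{proof}
Assume (T2), and let $C$ be a finite dimensional left coideal
subalgebra. Every non-zero subcomodule of $C$ contains a group-like
element. This element has finite order, so is a unit of $C$. Hence $C$
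is $H$-simple, and is therefore a full matrix algebra. Since $\epsilon$
restricts to a character of $C$, we get $C=k$.

Now assume (T1), so that in particular $G(H)$ is torsion-free. Let $B$
be finite dimensional and $H$-simple. Let $V$ be minimal among the
non-zero right ideals of $B$ which are subcomodules, and set
$E=\End_B(V)$. Then $BV=B$, so $V$ is a generator of the category of
right $B$-modules. By Morita's double centraliser theorem
$B\cong\End_E(V)^{\rm op}$, and it is enough to prove that $E=k$.

The algebra $\End_k(V)$ is a left comodule algebra, with coaction given
by
$$\sum e_{-1}\otimes e_0(v)=
\sum e(v_0)_{-1}S^{-1}(v_{-1})\otimes e(v_0)_0.$$
Equivalently, $\delta(e(v))=\sum e_{-1}v_{-1}\otimes e_0(v_0)$.
Replacing $v$ by $vb$ in the displayed formula shows that $E$ is a
subcomodule algebra.

Suppose that $0\neq e\in E$ and $\delta(e)=x\otimes e$, with
$x\in G(H)$. Then $e(V)$ is a non-zero right ideal and a subcomodule of
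$V$, so $e$ is bijective. The elements $e^n$ are thus non-zero, and
$\delta(e^n)=x^n\otimes e^n$. Since $E$ is finite dimensional, $x$ has
finite order, whence $x=1$. As $H$ is pointed, the socle of the
comodule $E$ therefore consists of coinvariants. We have just seen that
it is a division algebra, so it equals $k$.

Suppose that $E\neq k$. Choose $e\in E\setminus k$ such that $k+ke$ is
a subcomodule. Then $k[e]$ is a finite dimensional commutative comodule
algebra, so it has a character $\chi$. The map
$(\id\otimes\chi)\delta:k[e]\to H$ is a homomorphism of left comodule
algebras. It is injective on the socle $k$, and hence injective. Its
image contradicts (T1).
\end{proof}

\subsection{Filtrations}\label{s1.3}
Let $H=\bigcup_{n\geq0}H_n$ be a Hopf algebra filtration. We give a
subspace $C$ the filtration $C_n=C\cap H_n$, so that
$\gr C\subseteq\gr H$. The following facts are standard.

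\begin{lemma}
If $C$ is a left coideal subalgebra of $H$, then $\gr C$ is a graded
left coideal subalgebra of $\gr H$, and $\GKdim\gr C\leq\GKdim C$. If
$C$ is a subcoalgebra, so is $\gr C$.
\end{lemma}

\begin{proof}
Expand the first tensor factor in a basis of $H$ adapted to the
filtration. This shows that
$$\Delta(C_n)\subseteq (H\otimes C)\cap\sum_i H_i\otimes H_{n-i}
=\sum_i H_i\otimes C_{n-i}.$$
The same argument applies to right coideals, and a subcoalgebra is a
subspace which is both a left and a right coideal. The inequality is
\cite[Lemma 6.5]{KL}.
\end{proof}

\section{Pointed examples}

\subsection{Construction}\label{s2.1}
The following data are fixed until the end of (\ref{s3.4}).

\begin{hypotheses}
\begin{enumerate}[(a)]
\item $d\geq2$ and $m\geq2$ are integers, with $d=2$ or $m=2$.
\item $a_1,\dots,a_d$ are positive integers such that
$m,a_1,\dots,a_d$ are pairwise coprime and non-zero in $k$, and
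$a_i>1$ for $i\geq2$. We put
$$a=a_1\cdots a_d,\qquad n_i=a/a_i,\qquad p_i=ma_i,\qquad M=ma=n_ip_i.$$
\item For each $i$, $q_i$ is a primitive $p_i$th root of 1, and
$q_i^{n_j}q_j^{n_i}=1$ for $i\neq j$.
\end{enumerate}
\end{hypotheses}

Since $\gcd(n_i,p_i)=1$ and $\gcd(n_j,p_i)=a_i$ for $j\neq i$,
\begin{equation}\label{orders}
q_i^{n_i}\ \textit{has order}\ p_i,\quad\textit{and}\quad
q_i^{n_j}\ \textit{has order}\ m\ \textit{for}\ j\neq i.
\end{equation}
Such data exist for all $d$ and $m$ as in Theorem \ref{s0.3}. For the
$a_i$ we can take distinct large primes. If $m=2$, the equations in (c)
follow from \eqref{orders}. If $d=2$, they say that
$q_1^{a_1}=q_2^{-a_2}$. This can be arranged, because every primitive
$m$th root of 1 is the $a_i$th power of a primitive $p_i$th root of 1.

Let $T$ be the algebra generated by $g^{\pm1},y_1,\dots,y_d$, subject to
$$gy_i=q_iy_ig,\qquad y_iy_j=q_j^{n_i}y_jy_i\quad(i\neq j).$$
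It is a localised quantum affine space. So it is a domain, with basis
the monomials $y^\alpha g^e=y_1^{\alpha_1}\cdots y_d^{\alpha_d}g^e$,
where $\alpha_i\geq0$ and $e\in\mathbb{Z}$. It is a Hopf algebra in
which $g$ is group-like and
$$\Delta(y_i)=y_i\otimes1+g^{n_i}\otimes y_i,\qquad\epsilon(y_i)=0,
\qquad S(y_i)=-g^{-n_i}y_i.$$
Indeed, for $i\neq j$ the mixed terms of
$\Delta(y_i)\Delta(y_j)-q_j^{n_i}\Delta(y_j)\Delta(y_i)$ add up to
$(1-q_j^{n_i}q_i^{n_j})\,y_ig^{n_j}\otimes y_j=0$, and the other
verifications are immediate.

Set $z_0=g^M$, and $z_i=y_i^{p_i}$ for $1\leq i\leq d$. These elements
are central. By \eqref{binom} and \eqref{orders},
$\Delta(z_i)=z_i\otimes1+z_0\otimes z_i$ for $i\geq1$. Hence
$$f:=z_0+z_1+\cdots+z_d-1$$
is central and satisfies $\Delta(f)=f\otimes1+z_0\otimes f$. So $fT$ is
a Hopf ideal, and we define
$$H:=T/fT.$$

The algebra $T$ is free over $k[z_0^{\pm1},z_1,\dots,z_d]$, with basis
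\begin{equation}\label{basis}
\{y^\alpha g^e: 0\leq\alpha_i<p_i,\ 0\leq e<M\}.
\end{equation}
Therefore $H$ is free, with the same basis, over the central subalgebra
$$Z:=k[z_1,\dots,z_d][z_0^{-1}],\qquad\text{where now }\
z_0=1-z_1-\cdots-z_d.$$

Finally, $T$ is an $\mathbb{N}$-graded Hopf algebra with $\deg g=0$ and
$\deg y_i=n_i$. This induces a Hopf algebra filtration $\{H_n\}$ of
$H$, with $H_0=k[g^{\pm1}]$. By \cite[Lemma 5.3.4]{Mo}, $H$ is pointed,
and $G(H)$ is the infinite cyclic group $\langle g\rangle$.

\subsection{Ring-theoretic properties}\label{s2.2}
Let $F$ be the field of fractions of $Z$, and put $Q=H\otimes_ZF$.

\begin{proposition}
\begin{enumerate}[(a)]
\item $H$ is affine, noetherian and finite over its center, with
$\GKdim H=d$.
\item $H$ is prime, with simple artinian quotient ring $Q$.
\item $\gldim H=d$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) This holds because $H$ is free of finite rank over $Z$.

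(b) It suffices to show that $Q$ is simple. The monomials \eqref{basis}
are units of $Q$ which commute up to scalars. Index them as $e_\gamma$,
for $\gamma$ in
$$A=\mathbb{Z}/M\times\mathbb{Z}/p_1\times\cdots\times\mathbb{Z}/p_d.$$
Then $Q$ is a twisted group algebra of $A$ over $F$, so it is
semisimple by Maschke's theorem. Its center $Y$ is spanned by the
$e_\gamma$ with $\gamma$ in a certain subgroup $A_0$.

The character group $\widehat{A_0}$ acts on $Y$ with fixed ring $F$. It
therefore permutes transitively the $s$ primitive idempotents of $Y$.
Let $P$ be their common stabiliser. The fixed ring $Y^P$ has basis
$\{e_\gamma:\gamma\in P^\perp\}$, and $|P^\perp|=s$. Thus $Y^P$ is the
span of the idempotents, and $Y^P\cong F^s$.

Suppose that $s>1$, and take $\gamma\in P^\perp$ of prime order $\ell$.
Projecting $Y^P$ onto one factor shows that $e_\gamma^\ell\in F$ is an
$\ell$th power in $F$. On the other hand,
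$$e_\gamma^\ell=c\,z_0^{b_0}z_1^{b_1}\cdots z_d^{b_d},$$
where $c\in k^\times$, $0\leq b_i<\ell$, and some $b_i$ is non-zero.
This is impossible, since $z_0,\dots,z_d$ are pairwise non-associate
primes of $k[z_1,\dots,z_d]$. So $Y$ is a field and $Q$ is simple.

(c) For $0\leq j<d$, the algebra $H/\langle y_1,\dots,y_j\rangle$ is
free over the domain $Z/\langle z_1,\dots,z_j\rangle$, in which
$z_{j+1}\neq0$. Hence $y_{j+1}$ is a regular normal element of this
algebra. Moreover
$$H/\langle y_1,\dots,y_d\rangle=k[g]/\langle g^M-1\rangle$$
is semisimple. Passing back through a regular normal non-unit raises
finite projective dimension by exactly one \cite[Theorem 7.3.5]{MR}, so
$\prdim_Hk=d$. The global dimension of a Hopf algebra is the projective
dimension of its trivial module \cite[\S 2.4]{LL}, and (c) follows.
\end{proof}

\subsection{Idempotents and Goldie rank}\label{s2.3}
Put $x=y_1+g^{n_1}$, and let $C^\dagger$ be the subalgebra of $H$
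generated by $x,y_2,\dots,y_d$. Since
$\Delta(x)=y_1\otimes1+g^{n_1}\otimes x$, this is a left coideal
subalgebra.

\begin{proposition}
\begin{enumerate}[(a)]
\item $\GKdim C^\dagger=d-1$.
\item The element $u=x^{a_1}+y_2^{a_2}+\cdots+y_d^{a_d}$ of $C^\dagger$
satisfies $u^m=1$, and $k[u]\cong k^m$.
\item $H$ has Goldie rank $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $i$, let $K_i$ be the subalgebra of $H$ generated by
$g^{\pm1}$ and the $y_j$ with $j\neq i$. We have
$Z=k[z_0^{\pm1},z_j:j\neq0,i]\subseteq K_i$. The basis \eqref{basis}
then shows that $K_i$ is a localised quantum affine space on the given
generators, and that $H=\bigoplus_{0\leq t<p_i}K_iy_i^t$.

(a) By \eqref{binom} and \eqref{orders}, $x^{p_1}=z_1+z_0$. So
\begin{equation}\label{fermat}
x^{p_1}+y_2^{p_2}+\cdots+y_d^{p_d}=1,\qquad
xy_j=q_j^{n_1}y_jx\quad(j\geq2).
\end{equation}
Thus $C^\dagger$ is a finite module over the quantum affine space
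$k\langle y_2,\dots,y_d\rangle\subseteq K_1$.

(b) Write $u=v_1+\cdots+v_d$ for the given decomposition. For $i<j$,
$$v_iv_j=(q_j^{n_i})^{a_ia_j}v_jv_i,$$
and this scalar is a primitive $m$th root of 1 by \eqref{orders}. If
$m=2$, the $v_i$ anticommute. If $d=2$, we can apply \eqref{binom}. In
both cases $u^m=\sum_iv_i^m$, and this equals 1 by \eqref{fermat}.

For every $M$th root $\eta$ of 1 there is a character of $H$ with
$g\mapsto\eta$ and $y_i\mapsto0$ for all $i$. It sends $u$ to $\eta^a$.
These values run through all the $m$th roots of 1, so the minimal
polynomial of $u$ is $X^m-1$.

(c) Let $r$ be the Goldie rank. By (b), $r\geq m$. The domain
$K_i\otimes_ZF$ is finite dimensional over $F$, so is a division ring,
and $Q$ has dimension $p_i$ as a left vector space over it. Since $Q$
is a direct sum of $r$ isomorphic left ideals, $r$ divides $p_i$. Hence
$r$ divides $\gcd(p_1,p_2)=m$.
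\end{proof}

In particular, the bound $d-1$ in Theorem \ref{s0.3}(c) cannot be
improved for these algebras.

\section{Coideal subalgebras}

\subsection{The associated graded algebra}\label{s3.1}
The leading term of $f$ is $f_0=z_1+\cdots+z_d$, of degree $M$. Since
$T$ is a domain, the leading terms of the elements of $fT$ span $f_0T$.
Thus
$$\overline H:=\gr H=T/f_0T$$
as graded Hopf algebras. Let $R$ be the subalgebra of $\overline H$
generated by $y_1,\dots,y_d$, so that
$\overline H=\bigoplus_{e\in\mathbb{Z}}Rg^e$. Let
$\pi:\overline H\to k[g^{\pm1}]$ be the projection onto degree 0. If
$w\in R$ is homogeneous of degree $n$, then
\begin{equation}\label{proj}
(\pi\otimes\id)\Delta(wg^e)=g^{n+e}\otimes wg^e,\qquad
(\id\otimes\pi)\Delta(wg^e)=wg^e\otimes g^e.
\end{equation}

Let $\overline K_i$ be the Hopf subalgebra of $\overline H$ generated
by $g^{\pm1}$ and the $y_j$ with $j\neq i$. As $f_0$ is monic of degree
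$p_i$ in $y_i$, the algebra $\overline K_i$ is a localised quantum
affine space on these generators, and
\begin{equation}\label{free}
\overline H=\bigoplus_{t=0}^{p_i-1}y_i^t\,\overline K_i
=\bigoplus_{t=0}^{p_i-1}\overline K_i\,y_i^t.
\end{equation}
In particular, the non-zero elements of $\overline K_i$ are regular in
$\overline H$.

\subsection{Graded coideals}\label{s3.2}
The next lemma is the place where the hypothesis $a_i>1$ enters.

\begin{lemma}
Fix $i$, and let $D$ be a graded left coideal of $\overline H$ which is
not contained in $\overline K_i$. Then $D$ contains an element
$(y_i+w')g^e$, where $e\in\mathbb{Z}$ and $w'\in R\cap\overline K_i$ is
homogeneous of degree $n_i$. If $a_i>1$, then $w'=0$.
\end{lemma}

\begin{proof}
By the first formula in \eqref{proj}, $D$ is spanned by elements $wg^e$
with $w\in R$ homogeneous. Among those not in $\overline K_i$, choose
one with $n=\deg w$ least. Then the components of $D$ of degree less
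than $n$ lie in $\overline K_i$. Since $D$ is a graded left coideal,
\eqref{proj} gives
$\Delta(wg^e)\in g^{n+e}\otimes wg^e+\overline H\otimes\overline K_i$.
That is,
\begin{equation}\label{minimal}
\Delta(w)\in g^n\otimes w+\overline H\otimes\overline K_i.
\end{equation}
Write $w=\sum_{t=0}^sy_i^tw_t$, where the $w_t\in R\cap\overline K_i$
are homogeneous, $w_s\neq0$ and $1\leq s<p_i$.

By \eqref{free}, $\overline H\otimes\overline H$ is a free right module
over $\overline K_i\otimes\overline K_i$, with basis
$\{y_i^b\otimes y_i^c:0\leq b,c<p_i\}$. Put $\xi=q_i^{n_i}$. The
expansion of $\Delta(w)$ in this basis is
$$\Delta(w)=\sum_{t=0}^s\sum_{c=0}^t\binom tc_{\!\xi}
(y_i^{t-c}\otimes y_i^c)(g^{cn_i}\otimes1)\Delta(w_t).$$
So the coefficient of $y_i^{s-1}\otimes y_i$ is
$$(1+\xi+\cdots+\xi^{s-1})(g^{n_i}\otimes1)\Delta(w_s).$$
This is non-zero, because $\xi$ has order $p_i>s$. According to
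\eqref{minimal}, the same coefficient is $0$ if $s>1$, and is
$g^n\otimes w_1$ if $s=1$. Hence $s=1$ and
$(g^{n_i}\otimes1)\Delta(w_1)=g^n\otimes w_1$. Applying
$\id\otimes\epsilon$ gives $g^{n_i}w_1=\epsilon(w_1)g^n$. So $w_1$ is a
non-zero scalar and $n=n_i$, which proves the first assertion.

If $a_i>1$, then $a_i$ divides $n_j$ for every $j\neq i$, but does not
divide $n_i$. Thus $\overline K_i$ is zero in degree $n_i$, and $w'=0$.
\end{proof}

\subsection{Proof of the main theorem}\label{s3.3}

\begin{theorem}
Let $C$ be a left coideal subalgebra of $H$ with $\GKdim C<d-1$, or a
proper Hopf subalgebra of $H$. Then every non-zero element of $C$ is
regular in $H$. In particular, $C$ is a domain.
\end{theorem}

\begin{proof}
It is enough to show that $\gr C\subseteq\overline K_i$ for some $i$.
For then the leading term of any non-zero element of $C$ is regular in
$\overline H$, by (\ref{s3.1}). So suppose that $\gr C$ lies in no
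$\overline K_i$. By Lemmas \ref{s1.3} and \ref{s3.2}, $\gr C$ contains
elements
\begin{equation}\label{elements}
(y_1+w')g^{e_1},\quad y_2g^{e_2},\quad\dots,\quad y_dg^{e_d},
\end{equation}
where $w'\in R\cap\overline K_1$ has degree $n_1$. The ordered
monomials in the last $d-1$ of these are linearly independent in
$\overline K_1$. Therefore $\GKdim C\geq\GKdim\gr C\geq d-1$.

Hence $C$ is a proper Hopf subalgebra. Then $\gr C$ is a subcoalgebra,
and its component of degree 0 is the group algebra of a subgroup of
$\langle g\rangle$. Applying \eqref{proj} to the elements
\eqref{elements}, we find that this subgroup contains $g^{e_i}$ and
$g^{n_i+e_i}$ for every $i$. Since $\gcd(n_1,\dots,n_d)=1$, it contains
$g$. So $\gr C$ contains $y_2,\dots,y_d$, hence also $w'$, and hence
$y_1$. Thus $\gr C=\overline H$ and $C=H$, a contradiction.
\end{proof}

We can now assemble the proof of Theorem \ref{s0.3}. Parts (a) and (d)
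are contained in Propositions \ref{s2.2} and \ref{s2.3}, and (c) is the
theorem just proved. A finite dimensional left coideal subalgebra has
GK-dimension $0<d-1$, so it is a domain, and therefore equals $k$. This
is (T1), and (T2) follows by Proposition \ref{s1.2}. \qed

\subsection{Failure of induction}\label{s3.4}
Let $G_0(H)$ be the Grothendieck group of finitely generated left
$H$-modules.

\begin{corollary}
Let $C$ range over the subalgebras in Theorem \ref{s3.3}, and let $N$
range over the finitely generated left $C$-modules. The quotient of
$G_0(H)$ by the subgroup generated by the classes $[H\otimes_CN]$ maps
onto $\mathbb{Z}/m$.
\end{corollary}

\begin{proof}
The length of $Q\otimes_H-$ defines a homomorphism
$\rho:G_0(H)\to\mathbb{Z}$. By Proposition \ref{s2.3}, $\rho(H)=m$, and
$\rho(He)=1$ for each primitive idempotent $e$ of $k[u]$.

Each $C$ is a domain of finite GK-dimension, and so has a quotient
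division ring $Q(C)$. By Theorem \ref{s3.3} the non-zero elements of
$C$ are units of $Q$, so $Q(C)\subseteq Q$. Hence
$$Q\otimes_H(H\otimes_CN)\cong Q\otimes_{Q(C)}(Q(C)\otimes_CN)$$
is a free $Q$-module, and $m$ divides $\rho(H\otimes_CN)$.
\end{proof}

\subsection{GK-dimension less than two}\label{s3.5}
We now drop the notation of (\ref{s2.1}). Torsion can be present even
when $G(H)$ is torsion-free. An example is Liu's algebra of
GK-dimension one, described in \cite[\S 3.4]{BZ}, whose relation
$y^n=1-g^n$ appears in the next proof.

\begin{proposition}
Let $k$ have characteristic $0$, and let $H$ be a pointed Hopf algebra
with $\GKdim H<2$ which satisfies {\rm (T1)}. Then $H$ is a domain.
\end{proposition}

\begin{proof}
The group $\Gamma=G(H)$ is torsion-free. If it is trivial, then $H$ is
connected, and connected Hopf algebras in characteristic 0 are domains
\cite[\S 6]{Zh}. So let $t\in\Gamma$ have infinite order. The finitely
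generated subgroups of $\Gamma$ have less than quadratic growth. By the
theorems of Gromov and Bass \cite[Chapter 11]{KL} they are virtually
cyclic, and hence cyclic. Thus $k\Gamma$ is a domain, and it suffices
to prove that $H=k\Gamma$.

Use the coradical filtration to write $\gr H=R\#k\Gamma$, and note that
$\GKdim\gr H<2$. For $g\in\Gamma$ put
$$P_g=\{y\in H:\Delta(y)=y\otimes1+g\otimes y\},$$
so that $P_g\cap k\Gamma=k(1-g)$. We make the following observation.
\begin{equation}\label{root}
\begin{gathered}
\textit{If } y\in P_g\setminus k\Gamma \textit{ and }
gyg^{-1}\in\xi y+k\Gamma,\\
\textit{then } \xi \textit{ is a root of unity other than } 1.
\end{gathered}
\end{equation}
Otherwise $1+\xi+\cdots+\xi^{n-1}\neq0$ for all $n\geq1$. Let
$\bar y\in R$ be the leading term of $y$. The component of
$\Delta(\bar y^n)$ of bidegree $(n-1,1)$ shows, by induction on $n$,
that $\bar y^n\neq0$. The elements $\bar y^it^j$ are then linearly
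independent, contradicting $\GKdim\gr H<2$.

Suppose that $H\neq k\Gamma$. By the Taft-Wilson theorem
\cite[Theorem 5.4.1]{Mo}, $W=P_g/k(1-g)\subseteq R$ is non-zero for
some $g$. Conjugation by $g$ has an eigenvector on $W$. For if not, and
if $0\neq w\in W$, the elements $g^iwg^j$ of $\gr H$ would be linearly
independent. By \eqref{root}, the eigenvalue $\xi$ has finite order
$n>1$. After adding a multiple of $1-g$ to a representative of the
eigenvector, we have $y\in P_g\setminus k\Gamma$ with $gy=\xi yg$.

Now $y^n\in P_{g^n}$ commutes with $g^n$. So \eqref{root} forces
$y^n=\lambda(1-g^n)$ for some $\lambda\in k$. Choose $c\in k$ with
$c^n=\lambda$, and put $x=y+cg$. Then $x^n=\lambda$ by \eqref{binom},
while $\Delta(x)=y\otimes1+g\otimes x$. Thus $k[x]$ contradicts (T1).
\end{proof}

\section{Cosemisimple examples}

\subsection{Construction}\label{s4.1}
In this section $k$ has characteristic 0, and $m,r\geq2$. Let $U=k^m$,
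and choose $X,Y\in GL(U)$ with $X^m=Y^m=1$ and $YX=\omega XY$, where
$\omega$ is a primitive $m$th root of 1. Their images generate a
subgroup $L\cong(\mathbb{Z}/m)^2$ of $PGL(U)$. We embed $L$ block
diagonally in
$$G=PGL(U^{\oplus r}).$$

The elements $X^iY^j$, for $0\leq i,j<m$, form a basis of $\End(U)$.
They can be indexed as $t_\alpha$, for $\alpha$ in the character group
$\widehat L$, in such a way that $l^{-1}t_\alpha l=\alpha(l)t_\alpha$
for $l\in L$. Writing $\widehat L$ additively, we have
$t_\alpha t_\beta=\sigma(\alpha,\beta)t_{\alpha+\beta}$ for a
bicharacter $\sigma$.

The left and right winding automorphisms given by the points of $L$
decompose $\Oc(G)$ into the eigenspaces
$$\Oc_{\alpha,\beta}=\{h\in\Oc(G):h(lxl')=\alpha(l)\beta(l')h(x)
\text{ for } l,l'\in L,\ x\in G\}.$$
Let $H$ be the coalgebra $\Oc(G)$, with the product
$$h*h'=\sigma(\alpha,\alpha')^{-1}\sigma(\beta,\beta')\,hh'\qquad
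(h\in\Oc_{\alpha,\beta},\ h'\in\Oc_{\alpha',\beta'}).$$
This is the twist of $\Oc(G)$ by a 2-cocycle pulled back along
$\Oc(G)\to\Oc(L)=k\widehat L$, so $H$ is a Hopf algebra \cite{Do}. It
is cosemisimple because $G$ is reductive. Theorem \ref{s0.4} follows
from the next two propositions.

\subsection{Ring-theoretic properties}\label{s4.2}

\begin{proposition}
$H$ is affine, noetherian, finite over its center, regular and prime,
and it has Goldie rank $m^2$.
\end{proposition}

\begin{proof}
The subalgebra $Z=\Oc_{0,0}=\Oc(G)^{L\times L}$ is affine and central
in $H$, and $H$ is a finite torsion-free $Z$-module. This gives the
first three claims.

Put $W=\End(U)$, and define $\tau_{\alpha,\beta}\in GL(W)$ by
$\tau_{\alpha,\beta}(w)=t_\beta wt_\alpha^{-1}$. These maps form a
basis of $\End(W)$, and
$$\tau_{\alpha,\beta}\tau_{\alpha',\beta'}=
\sigma(\alpha,\alpha')^{-1}\sigma(\beta,\beta')
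\tau_{\alpha+\alpha',\beta+\beta'}.$$
So $h\mapsto h\otimes\tau_{\alpha,\beta}$, for
$h\in\Oc_{\alpha,\beta}$, embeds $H$ as a subalgebra of
$\Lambda=\Oc(G)\otimes\End(W)$, the algebra of regular maps from $G$ to
$\End(W)$.

Given $l,l'\in L$, choose representatives in $GL(U)$ and let
$c=c(l,l')\in GL(W)$ be the map $w\mapsto l'^{-1}wl^{-1}$. Then
$c\tau_{\alpha,\beta}c^{-1}=\alpha(l)\beta(l')\tau_{\alpha,\beta}$.
Hence the image of $H$ consists of those $\varphi\in\Lambda$ with
\begin{equation}\label{equivariant}
\varphi(lxl')=c(l,l')\,\varphi(x)\,c(l,l')^{-1}
\qquad(l,l'\in L,\ x\in G).
\end{equation}
Thus $H$ is the fixed ring of an action of $L\times L$ on $\Lambda$.

Every eigenspace of this action contains one of the units
$1\otimes\tau_{\alpha,\beta}$. So $\Lambda$ is strongly graded with
identity component $H$. As in the proof of \cite[Theorem 2.3(f)]{BZ},
every left $H$-module $N$ is a direct summand of $\Lambda\otimes_HN$,
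and $\Lambda$ is projective over $H$. Therefore
$$\gldim H\leq\gldim\Lambda=\dim G.$$

Let $F$ be the field of fractions of $Z$. Since $G$ has trivial center,
$L\times L$ acts faithfully on $G$, so $k(G)/F$ is Galois with this
group. By Galois descent,
$$Q:=H\otimes_ZF=(k(G)\otimes\End(W))^{L\times L}$$
is a central simple $F$-algebra of degree $m^2$, and
$Q\otimes_Fk(G)=k(G)\otimes\End(W)$. In particular $H$ is prime.

For $x\in GL(U^{\oplus r})$, let $b(x)\in W$ be the top left block of
$x$. Define $\varphi(x)\in\End(W)$ by
$$\varphi(x)(w)=\tr(b(x)w)\,b(x^{-1}).$$
This is unchanged when $x$ is multiplied by a scalar, so
$\varphi\in\Lambda$. We have
$$b((lxl')^{-1})=c(b(x^{-1}))\quad\text{and}\quad
\tr(b(lxl')w)=\tr(b(x)\,c^{-1}(w)).$$
So $\varphi$ satisfies \eqref{equivariant}, and lies in $H$. Its values
have rank at most one, and $\varphi(1)\neq0$. It therefore has rank one
as a matrix over $k(G)$. But the rank of an element of $Q$ over a
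splitting field is divisible by the Schur index of $Q$. Hence
$Q\cong M_{m^2}(F)$.
\end{proof}

\subsection{Coideal subalgebras}\label{s4.3}

\begin{proposition}
$H$ satisfies {\rm (T1)}.
\end{proposition}

\begin{proof}
Let $C$ be a finite dimensional left coideal subalgebra of $H$. As a
subspace of $\Oc(G)$, it is stable under left translation by $G$. In
particular it is spanned by elements of the spaces
$\Oc_\alpha=\bigoplus_\beta\Oc_{\alpha,\beta}$.

Define an injective linear map $\theta:H\to\Oc(G)\otimes\End(U)$ by
$\theta(h)=h\otimes t_\beta$ for $h\in\Oc_{\alpha,\beta}$. It commutes
with left translations, and
$$\theta(h)\theta(h')=\sigma(\alpha,\alpha')\,\theta(h*h')\qquad
(h\in\Oc_\alpha,\ h'\in\Oc_{\alpha'}).$$
Hence $B=\theta(C)$ is a finite dimensional algebra of maps from $G$ to
$\End(U)$. The group $G$ acts rationally on $B$ by algebra
automorphisms, and $B^G=k$.

An element of $\Oc_{\alpha,\beta}$ vanishes at $1\in G$ unless
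$\alpha=\beta$. So the value of $\theta(h)$ at 1, for
$h\in\Oc_\alpha$, is $h(1)t_\alpha$, which is either zero or
invertible. The Jacobson radical $J$ of $B$ is $G$-stable, so it is
spanned by nilpotent elements $\theta(h)$ of this form. Thus every
element of $J$ vanishes at 1, and translating by $G$ gives $J=0$.

Since $G$ is connected, it fixes the central idempotents of $B$. Hence
$B\cong M_s(k)$ for some $s$. Evaluation at 1 is a unital homomorphism
from $B$ to $\End(U)$, so $s\leq m<mr$. The simple group $G=PGL_{mr}$
has no non-trivial homomorphism of algebraic groups to $PGL_s$.
Therefore $B=B^G=k$, and $C=k$.
\end{proof}

\section{Questions}

\subsection{The cosemisimple case}\label{s5.1}
The comodules of the algebra in \S 4 form a tensor category equivalent
to that of the rational $PGL_{mr}$-modules. In this category
$M_{mr}(k)$ is a simple algebra which is not the endomorphism algebra
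of an object, so (T2) fails. Our examples thus leave open:

\begin{question}
Is a noetherian cosemisimple Hopf algebra which satisfies (T2) a
domain?
\end{question}

\subsection{Large coideal subalgebras}\label{s5.2}
In \S 2 the idempotents lie in the proper coideal subalgebra
$C^\dagger$, whose GK-dimension is one less than that of $H$.

\begin{question}
Let $H$ be an affine noetherian prime Hopf algebra of finite
GK-dimension which is not a domain. Must some left coideal subalgebra
of smaller GK-dimension have zero divisors?
\end{question}

\subsection{Goldie rank}\label{s5.3}
The Goldie rank of a prime group algebra of a polycyclic-by-finite
group is the least common multiple of the orders of the finite
subgroups \cite{Mdy}. By Theorem \ref{s0.3}, in characteristic 0 every
integer $m\geq2$ is the Goldie rank of a torsion-free prime regular
Hopf algebra of GK-dimension two.

\begin{question}
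Which invariants determine the Goldie rank of an affine prime regular
Hopf algebra that is finite over its center?
\end{question}

\end{document}
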